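\documentclass[10pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\LT}{\mathsf{E}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MS}{\mathrm{MString}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\pic}{\mathrm{pic}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ev}{\mathrm{ev}}
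\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Line}{\mathrm{Line}}

\title{Elliptic T-duality:\\ string bordism and topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
T-dual backgrounds should define the same supersymmetric field theory, and hence the same class in topological modular forms. We prove this for principal torus bundles with H-flux, by constructing a string bordism between the two sides. For torus bundles with arbitrary monodromy we prove it up to a unit that depends only on the monodromy. In this generality the statement is false in string bordism, and false in Morava E-theory of every height greater than two.
\end{abstract}

\tableofcontents

\section{Introduction}

The target of a two-dimensional sigma model with minimal supersymmetry consists of
\begin{itemize}
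\item a closed Riemannian manifold $E$, and
\item a string structure on $E$.
\end{itemize}
String structures can be shifted by bundle gerbes, and this is how the H-flux enters. The quantum theory has not been constructed in general. However, a conjecture of Segal and Stolz--Teichner \cite{Seg,ST} identifies deformation classes of such theories with classes in $\TMF$, the cohomology theory of topological modular forms. The class of a sigma model should be the image of its target under the string orientation $\MS\to\TMF$ of Ando--Hopkins--Rezk \cite{AHR}, and a family of targets over $X$ should give a class in $\TMF^*(X)$. Every duality between sigma models thus predicts an identity in $\TMF$. This article is about the identity predicted by T-duality.

Buscher \cite{Bus} found the local form of T-duality. Its global form for principal torus bundles is due to Bouwknegt--Evslin--Mathai, Bunke--Schick and Bunke--Rumpf--Schick \cite{BEM,BS,BRS}, who showed that dual backgrounds have isomorphic twisted K-theory. Baraglia \cite{Bar} extended this to affine torus bundles, whose fibres may have monodromy in $\GL_n(\Z)$. These include the smooth parts of the dual fibrations of Strominger--Yau--Zaslow \cite{SYZ}. Waldorf \cite{Wal} combined the local and global forms into the notion of a geometric T-duality correspondence, and proposed it as the general condition under which two backgrounds define the same field theory.

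The evidence for such an equivalence includes path integral arguments \cite{RV,BHM} and de Rham models on mapping spaces \cite{HM}. The prediction in $\TMF$ lies outside the reach of de Rham methods. The Pontryagin classes of a torus bundle come from its base, so its string bordism class is torsion. This class need not vanish: the 3-sphere with varying H-flux runs through all of $\pi_3\MS=\Z/24$. Gaiotto--Johnson-Freyd--Witten \cite{GJW} studied the corresponding field theories.

To state our results, let $E\to X$ be an affine torus bundle of rank $n$ over a closed connected manifold. Its vertical tangent bundle is the pullback of a flat vector bundle $V$ over $X$. If $R$ is a string oriented ring spectrum, a flux $H\in \mathrm H^3(E,\Z)$ determines a unit $\sigma(H)\in R^0(E)$. The class of the family $(E,H)$ is the fibre integral
\[
t_R(E,H):=\int_E\sigma(H)\;\in\; R^{-V}(X).
\]
For a principal bundle it lies in $R^{-n}(X)$. Our first result settles the prediction in the setting of \cite{Wal}, in a stronger form.

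\begin{theorem}\label{th:1}
Suppose $(E,H)$ and $(\hat E,\hat H)$ are principal $\T^n$-bundles with H-flux that are in geometric, or only topological, T-duality correspondence. Then they are string bordant over $X$:
\[
t_{\MS}(E,H)=\epsilon^n\, t_{\MS}(\hat E,\hat H).
\]
Here $\epsilon=\pm1$ is a universal sign that depends only on conventions. In particular, if $X$ is a string manifold, the string manifolds $(E,H)$ and $(\hat E,\hat H)$ have the same class, up to this sign, in $\pi_*\MS$ and in $\pi_*\TMF$.
\end{theorem}

The proof is in Section \ref{sec:bordism}. For $n=1$ the bordism is a perturbation of the nodal conic $z\hat z=0$ inside the sum of the two line bundles. The T-duality correspondence supplies its string structure.

This construction dualizes one circle at a time, and so it cannot accommodate general monodromy. Our main result is that the identity in $\TMF$ survives. We regard $t_R(E,H)$ as a map $\Sigma^VR\to R$ of local systems of $R$-modules over $X$.

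\begin{theorem}\label{th:2}
Over $B\GL_n(\Z)$ there is an equivalence of local systems of $\TMF$-modules
\[
u:\Sigma^{V}\TMF\to\Sigma^{V^*}\TMF,
\]
equal to $\pm1$ over a point, with the following property. For every T-duality correspondence between affine torus bundles with H-flux $(E,H)$ and $(\hat E,\hat H)$,
\[
t_{\TMF}(E,H)=t_{\TMF}(\hat E,\hat H)\circ u,
\]
where $u$ is pulled back along the monodromy $X\to B\GL_n(\Z)$.
\end{theorem}

A metric identifies $V$ with $V^*$, and $u$ with a unit in $\TMF^0(X)$. This unit is independent of the fluxes and of the Chern classes of the two bundles. We do not compute it beyond its restriction to a point. Thus, for closed string manifolds with monodromy, Theorem \ref{th:2} identifies the class of $E$ with the class of $\hat E$ after the $\TMF$-orientation of $\hat E$ is multiplied by $u$.

Theorem \ref{th:2} passes to every $\TMF$-algebra. Unlike Theorem \ref{th:1}, it has no explanation by a bordism. In fact height two, the height of elliptic cohomology, is the last chromatic height at which it holds.

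\begin{theorem}\label{th:3}
Let $R$ be $\MS$, or Morava E-theory of height $h\geq3$ at any prime. There is a T-dual pair of flat torus bundles $E,\hat E$ with vanishing fluxes such that $t_R(E,0)$ is not a multiple of $t_R(\hat E,0)$ by any element of $R^0(X)$. The classes of this pair in $\TMF$ are non-zero.
\end{theorem}

So a duality of two-dimensional field theories produces a relation among manifolds that is absent from bordism and holds in $\TMF$. This is what one expects if the Segal--Stolz--Teichner conjecture is true. Our proofs use neither that conjecture nor any field theory.

The proof of Theorem \ref{th:2} uses the equivariant elliptic cohomology of Lurie, Gepner--Meier and Gepner--Linskens--Pol \cite{Lur,GM,GLP}. In Section \ref{sec:fourier} we identify the fixed points $\TMF^T$ of a torus, naturally and as a ring, with the group ring of the dual torus $\hat T$. In Section \ref{sec:main} we show that this identification takes the transfer for $T$ to the fundamental class of $\hat T$, and deduce the theorem. Theorem \ref{th:3} is proved in Section \ref{sec:examples}.

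Several ideas in Section \ref{sec:fourier} come from earlier work. The additive structure of $\TMF^T$ was computed in \cite{GM}. The units we construct are a small part of the ``2-equivariance'' sketched in \cite[\S5]{Lur}. The calculation for unitary groups in Lemma \ref{lem:U} was announced by Gepner--Meier, see \cite{LY}; we include a proof. The closest precursor of our approach is the work of Gukov--Krushkal--Meier--Pei \cite{GKMP}, who use a spectral Poincar\'e bundle to attach classes in $\pi_*\TMF$ to unimodular lattices.

\section{Preliminaries}

We fix a closed connected manifold $X$ and a lattice $\Lambda$ of rank $n\geq1$, and put
\[
\Gamma=\GL(\Lambda),\qquad V=\Lambda\otimes\R,\qquad T=V/\Lambda,\qquad \hat T=V^*/\Lambda^*.
\]
We write $\T$ for the circle group and $\K$ for $K(\Z,3)$. Limits, fixed points and tensor products of spaces and spectra are taken in the homotopical sense, and $R[Z]:=R\otimes\Sigma^\infty_+Z$.

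\subsection{T-duality correspondences}

An \emph{affine torus bundle} $E\to X$ is a bundle with fibre $T$ and structure group $T\rtimes\Gamma$. Its \emph{monodromy} is the induced map $X\to B\Gamma$. Principal bundles are the case of trivial monodromy. Let $\hat E\to X$ have fibre $\hat T$, structure group $\hat T\rtimes\Gamma$, and the same monodromy as $E$.

The fibrewise join $E*_X\hat E$ is the double mapping cylinder of $E\leftarrow E\times_X\hat E\to\hat E$. Its fibre $T*\hat T\simeq\Sigma(T\wedge\hat T)$ is 2-connected, with third cohomology $\Lambda^*\otimes\Lambda$. The Mayer--Vietoris boundary of the Chern class of the Poincar\'e bundle is, up to sign, the identity element of $\Lambda^*\otimes\Lambda$. We call it the \emph{Poincar\'e class}.

\begin{definition}\label{def:corr}
A \emph{T-duality correspondence} is a map $\theta:E*_X\hat E\to\K$ that restricts to the Poincar\'e class on each fibre. Its \emph{fluxes} are the restrictions $H=\theta|_E$ and $\hat H=\theta|_{\hat E}$.
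\end{definition}

\begin{remark}
A map $\theta$ amounts to a bundle gerbe over $E$, a bundle gerbe over $\hat E$, and an isomorphism between their pullbacks to $E\times_X\hat E$. The gerbes are trivial on the fibres, since $T$ and $\hat T$ contract inside their join. The condition on $\theta$ says that suitable fibrewise trivializations turn the isomorphism into the Poincar\'e bundle. This is the Poincar\'e condition of \cite{BRS,Bar}. By \cite[\S4.3]{Wal}, every geometric T-duality correspondence satisfies it. For circle bundles, the description by a class on the join is due to Bunke--Schick \cite{BS}.
\end{remark}

For a bundle $Y\to X$ with 2-connected fibre $F$, the Serre spectral sequence gives a natural exact sequence
\begin{equation}\label{eq:serre}
0\to \mathrm H^3(X)\to \mathrm H^3(Y)\to \mathrm H^3(F)^{\pi_1X}\to \mathrm H^4(X).
\end{equation}

\subsection{Fibre integration and the string orientation}

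We regard $E$ as a local system of spaces over $X$. The fibrewise Pontryagin--Thom construction gives the \emph{fundamental class} $[E]:\Sigma^VR\to R[E]$. Atiyah duality is an equivalence of local systems
\begin{equation}\label{eq:atiyah}
R[E]\simeq\Map(E,\Sigma^VR),
\end{equation}
under which $[E]$ is the inclusion of the constant maps. The \emph{fibre integral} $\int_E:\Map(E,\Sigma^VR)\to R$ is the inverse of \eqref{eq:atiyah}, followed by the augmentation $R[E]\to R$. These maps are pulled back from the universal bundle over $B(T\rtimes\Gamma)$.

Shifting a string structure by $H$ multiplies the fundamental class in string bordism by a unit $\sigma(H)$. The map $\sigma:\K\to\GL_1\MS$ is an infinite loop map. Indeed, the J-homomorphism $bspin\to\pic(\MS)$ is canonically null on $bstring$. It therefore factors through $bspin/bstring=\Sigma^4H\Z$, and $\sigma$ is obtained by looping, for the appropriate generator \cite{ABG}. We also write $\sigma$ for the composite with an orientation $\MS\to R$. For $R=\TMF$ we use the $E_\infty$-orientation of \cite{AHR}. Then
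\[
t_R(E,H)=\Big(\Sigma^VR\xrightarrow{[E]}R[E]\xrightarrow{\sigma(H)}R\Big).
\]
For $H=0$ this is defined for every ring spectrum $R$. For a principal bundle, $t_{\MS}(E,H)$ is the bordism class of $E\to X$, where the invariant framing of the fibres is shifted by $H$.

\subsection{Equivariant elliptic cohomology}

Let $\mathrm{Orb}$ be the $\infty$-category of classifying stacks $\BB A$ of compact abelian Lie groups. Its mapping spaces are $\Map(\BB A',\BB A)\simeq\mathrm{Hom}(A',A)\times BA$. A \emph{global space} is a presheaf of spaces on $\mathrm{Orb}$. Examples are quotient stacks $Z/\!\!/A$, and $\BB U(m)$, whose value on $\BB A$ is the classifying space of $m$-dimensional unitary representations of $A$.

Let $C\to\mathcal M$ be the universal oriented spectral elliptic curve, so that $\TMF=\OO(\mathcal M)$. We use the following results.

\begin{itemize}
\item[(E1)] There is a functor $\BB A\mapsto C_A:=\mathrm{Hom}(\mathrm{Hom}(A,\T),C)$ on $\mathrm{Orb}$ \cite{GM}. We put $\TMF^A:=\OO(C_A)$. For a global space $Y$ we put $\TMF(Y):=\lim_{\BB A\to Y}\TMF^A$.

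\item[(E2)] For a finite $A$-complex $Z$, the cohomology of $Z/\!\!/A$ refines to a quasi-coherent sheaf on $C_A$. If $A=T$ is a torus, these sheaves satisfy the K\"unneth formula and are coherently compatible with base change along all maps $\BB A'\to\BB T$. Moreover, representation spheres give invertible sheaves \cite[Theorems A, B and D]{GLP}. Hence there are exact symmetric monoidal functors $\LL$ from finite genuine $T$-spectra to $\mathrm{QCoh}(C_T)$, natural in $\BB T$, which send the dual $DZ_+$ to the sheaf of $Z$.

\item[(E3)] The unit and the degree-shifting transfer give an equivalence $\TMF\oplus\Sigma\TMF\to\TMF^{\T}$, and $\TMF^{\T^n}$ is the $n$-th tensor power of $\TMF^{\T}$ over $\TMF$ \cite[\S1.1]{GM}.
\end{itemize}

If $\lambda$ is a non-trivial character, the cofibre sequence $S(\lambda)_+\to S^0\to S^\lambda$ shows that $\LL(S^{-\lambda})$ is the ideal sheaf of $C_{\ker\lambda}\subset C_T$.

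A \emph{chart} is an \'etale map $\mathrm{Spec}\,R\to\mathcal M$ with $\pi_*R=\pi_0R[v^{\pm1}]$ and $|v|=2$. Charts cover $\mathcal M$, and their homotopy groups are torsion-free. Over a chart $C_A$ is flat, and we write $\bar C_A$ for its underlying classical scheme.

\section{T-duality as a string bordism}\label{sec:bordism}

In this section the monodromy is trivial, and $t$ stands for $t_{\MS}$.

\subsection{Circle bundles}

\begin{proposition}\label{prop:circle}
Theorem \ref{th:1} holds for $n=1$.
\end{proposition}

\begin{proof}
Write $E=S(L)$ and $\hat E=S(\hat L)$ for hermitian line bundles $L$ and $\hat L$. Let $D$ and $S$ be the disc and sphere bundles of $L\oplus\hat L$. Then $S=E*_X\hat E$. The Poincar\'e condition implies that the coboundary $\delta\theta$ generates $\mathrm H^4(D,S)\cong\Z$.

Over $D$ we consider the virtual bundle $\xi=L+\hat L-L\otimes\hat L$ and the section $\mu(z,\hat z)=z\otimes\hat z$ of $L\otimes\hat L$. The vertical derivative of $\mu$ is $d\mu(a,\hat a)=a\otimes\hat z+z\otimes\hat a$. Over $S$ it fits into an exact sequence
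\begin{equation}\label{eq:koszul}
0\longrightarrow\C\xrightarrow{\;(z,-\hat z)\;}L\oplus\hat L\xrightarrow{\;d\mu\;}L\otimes\hat L\longrightarrow0.
\end{equation}
This defines a stable framing $f$ of $\xi|_S$. As the pair $(D,S)$ is 3-connected, the spin structure given by $f$ extends uniquely over $D$. We obtain a relative class $\frac{p_1}2(\xi,f)\in\mathrm H^4(D,S)$.

On a fibre, \eqref{eq:koszul} is the Koszul complex of $\C^2$, which represents a generator of $\pi_4BU$. The map $\pi_4BU\to\pi_4B\mathrm{Spin}$ is an isomorphism, so $\frac{p_1}2(\xi,f)$ is a generator as well.

We now shift the string structure $f$ by $\theta$. The only obstruction to extending the result over $D$ is
\[
\tfrac{p_1}2(\xi,f)\pm\delta\theta\in\mathrm H^4(D,S),
\]
with a sign fixed by convention. Replacing $\hat L$ by its complex conjugate leaves $(D,S)$ and $\theta$ unchanged. It reverses the complex orientation of the fibres of $D$, and so it changes the sign of the first term. Thus the obstruction vanishes for exactly one of the two choices. Which one is decided on a single fibre, and is therefore universal. We make this choice, and extend the string structure over $D$.

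The section $\mu$ is transverse to zero near $S$, and so is $\mu|_S$. The zero set of $\mu|_S$ is $E\sqcup\hat E$. Perturb $\mu$ away from $S$ to a transverse section, and let $W\subset D$ be its zero set. Then $W$ is a compact manifold with boundary $E\sqcup\hat E$. Its stable tangent bundle relative to $X$ is $\xi|_W$, which has a string structure.

Along $E$, the kernel of $d\mu$ is framed by $(z,0)$ and $(iz,0)$. These are the outward normal and the generator of the circle action. Along $\hat E$ the same holds after a rotation by $\pi$. So the string structure of $W$ restricts to the invariant framings, shifted by $H$ and $\hat H$.

If $\hat L$ was not conjugated, we obtain $t(E,H)+t(\hat E,\hat H)=0$. If it was, the framing of the fibres of $\hat E$ is reversed, and we obtain $t(E,H)-t(\hat E,\hat H)=0$.
\end{proof}

\subsection{Principal torus bundles}

\begin{proof}[Proof of Theorem \ref{th:1}]
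All products and joins in this proof are over $X$. Write $E=\prod S_i$ and $\hat E=\prod\hat S_i$ as products of circle bundles, using dual bases. Put $Y=\prod(S_i*\hat S_i)$. The joins of the projections define a map $r:E*\hat E\to Y$.

The fibre of $Y$ is $(S^3)^n$. Let $y$ be the sum of the Poincar\'e classes of its factors. Then $r^*y$ is the Poincar\'e class of $T*\hat T$. By naturality of \eqref{eq:serre}, the class $y$ maps to zero in $\mathrm H^4(X)$, so it extends to some $\theta_Y\in\mathrm H^3(Y)$. After adding a class from $X$, we have $r^*\theta_Y=\theta$.

For $0\leq k\leq n$ consider
\[
E_k=\hat S_1\times\dots\times\hat S_k\times S_{k+1}\times\dots\times S_n\subset Y,\qquad H_k=\theta_Y|_{E_k}.
\]
Then $(E_0,H_0)=(E,H)$ and $(E_n,H_n)=(\hat E,\hat H)$. For $k\geq1$, let $X_k$ be obtained from $E_k$ by omitting the $k$-th factor. The restriction of $\theta_Y$ to $X_k\times(S_k*\hat S_k)$ is a T-duality correspondence between the circle bundles $(E_{k-1},H_{k-1})$ and $(E_k,H_k)$ over $X_k$. We apply Proposition \ref{prop:circle} and integrate along the framed bundle $X_k\to X$. This gives $t(E_{k-1},H_{k-1})=\epsilon\,t(E_k,H_k)$ over $X$, for each $k$.
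\end{proof}

\section{The Fourier transform for equivariant TMF}\label{sec:fourier}

We construct an equivalence of rings $\TMF[\hat T]\simeq\TMF^T$ that is coherently natural in $T$. A character of $T$ gives a loop of units, by rotating its representation sphere. The difficulty is to make this assignment coherently additive in the character. We do so by showing that the loop attached to any representation depends only on its determinant.

\subsection{Unitary groups}

\begin{lemma}\label{lem:U}
Let $m\geq1$.
\begin{enumerate}
\item[(a)] The global space $\BB U(m)$ is a colimit of classifying stacks of tori.
\item[(b)] For every torus $T'$, the determinant induces an equivalence
\[
\TMF(\BB\T\times\BB T')\to\TMF(\BB U(m)\times\BB T').
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Every representation of an abelian group is a sum of characters. Hence $\BB U(m)$ is the colimit of the \v Cech nerve of $\BB\T^m\to\BB U(m)$. The terms of this nerve are $(U(m)/\T^m)^k/\!\!/\T^m$. Their isotropy groups are intersections of maximal tori. Such an intersection is the unitary group of a commutative matrix $*$-algebra, and so is a torus. This proves (a).

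It suffices to prove (b) over a chart $R$. Let $\Div^m=\bar C^m/\Sigma_m$ be the scheme of effective divisors of degree $m$ on $\bar C$, and put $Y=\BB U(m)\times\BB T'$. The weights of a map $\BB A\to Y$ define a map $\bar C_A\to\Div^m\times\bar C_{T'}$. For an open subset $U$ of the target and a global space $Y'\to Y$, put
\[
R_U(Y')=\lim_{\BB A\to Y'}\OO(\text{preimage of }U\text{ in }C_A).
\]
This is a sheaf in $U$, and it sends colimits in $Y'$ to limits. We claim that for affine $U$, restriction to the maximal torus gives an isomorphism onto the $\Sigma_m$-invariants:
\begin{equation}\label{eq:claim}
\pi_*R_U(Y)\cong\OO(U)[v^{\pm1}].
\end{equation}
We prove this for all $T'$ by induction on $m$. The case $m=1$ is the definition.

Let $P=\BB U(m-1)\times\BB\T\times\BB T'\to Y$ be the universal projective bundle. The corresponding map $\Div^{m-1}\times\bar C\to\Div^m$ is the universal divisor, which is finite and locally free of rank $m$. Let $U'$ be the preimage of $U$. By \v Cech descent we may assume that $\OO(U')$ has a basis $b_1,\dots,b_m$ over $\OO(U)$. By induction $\pi_*R_U(P)=\OO(U')[v^{\pm1}]$. So the $b_i$ define maps
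\begin{equation}\label{eq:pb}
R_U(Y')^{\oplus m}\to R_U(P\times_YY').
\end{equation}

We show that these are equivalences. Passing to colimits, we may assume $Y'=\BB A$. By base change (E2), we may then assume that $A=\T^m\times T'$, with its standard representation $W$. In that case
\[
P\times_YY'=\mathbb P(W)/\!\!/A=S(W\otimes\ell^{-1})/\!\!/(A\times\T),
\]
where $\ell$ is the standard character of the extra circle. By (E2), the sheaf of this sphere is the structure sheaf of the divisor $\sum_i\{y=x_i\}$ in $C_A\times C$. This divisor is the pullback of the universal one. Its functions are determined by their restrictions to the $m$ components, which correspond to the $m$ fixed lines in $W$. Restricting to these lines, we see that the $b_i$ map to their pullbacks as functions. These form a basis, so \eqref{eq:pb} is an equivalence.

For $Y'=Y$ we conclude that $\OO(U')[v^{\pm1}]$ is free over $\pi_*R_U(Y)$ on the $b_i$. In particular $\pi_*R_U(Y)$ is a subring. Permutations are conjugations in $U(m)$, so this subring lies in $\OO(U)[v^{\pm1}]$. Since the $b_i$ are a basis over both rings, the two rings agree. This proves \eqref{eq:claim}.

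Finally, the determinant corresponds to the sum map $\Div^m\to\bar C$. This is a $\mathbb P^{m-1}$-bundle, so the derived direct image of its structure sheaf is $\OO_{\bar C}$. Over each affine open subset of $\bar C\times\bar C_{T'}$, \eqref{eq:claim} and the \v Cech spectral sequence now show that the determinant induces an equivalence. This implies (b).
\end{proof}

\subsection{Equivariant units}\label{sec:units}

In this subsection we work with presheaves on the full subcategory of $\mathrm{Orb}$ spanned by the tori. Let $\Rep=\coprod_{m\geq0}\BB U(m)$, an $E_\infty$-monoid under direct sum. Its group completion at $\BB T$ is a $ku$-module, which we denote by $ku_T$. The assignment $W\mapsto\LL(S^W)$ gives a natural map $J:ku_T\to\pic(C_T)$ to the Picard spectrum. We compose it with the Bott map $\beta:\Sigma^2ku_T\to ku_T$. This yields a map of presheaves of $E_\infty$-monoids
\[
j:\Rep(\BB T)\to\Omega^2\mathrm{Pic}(C_T)=\Omega\,\GL_1(\TMF^T).
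\]
It sends $W$ to the loop of automorphisms of $S^W$ given by multiplication with unit scalars.

Let $\Line$ be the presheaf of Picard groupoids of $\Z$-graded one-dimensional representations, with the Koszul sign rule. Let $\Line^+=\mathrm{pt}\sqcup\coprod_{m\geq1}\BB\T$ be its part of positive degree, with a unit adjoined. The group completion of $\Line^+$ is $\Line$, and the graded determinant is an $E_\infty$-map $\det:\Rep\to\Line^+$.

\begin{lemma}\label{lem:det}
The map $j$ factors through $\det:\Rep\to\Line$, uniquely up to contractible choice, as a map of presheaves of $E_\infty$-monoids.
\end{lemma}

\begin{proof}
Let $G$ be the target of $j$. If a global space $Y$ is a colimit of classifying stacks of tori, it is left Kan extended from tori, and so $\Map(Y,G)=\Omega\,\GL_1\TMF(Y)$. Applying Lemma \ref{lem:U} to one factor at a time, we see that
\[
\Map((\Line^+)^k,G^l)\to\Map(\Rep^k,G^l)
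\]
is an equivalence for all $k$ and $l$. An $E_\infty$-map is a natural transformation of functors on finite pointed sets, so the space of $E_\infty$-maps is a limit of such mapping spaces. Thus $j$ factors uniquely through $\Line^+$. As $G$ is grouplike, it extends uniquely to $\Line$.
\end{proof}

The degree zero part of $\Line(\BB T)$ is $\Map(BT,K(\Z,2))$. Its delooping is $\Map(BT,\K)$, because $\mathrm H^3(BT)=0$. Restricting and delooping, we obtain infinite loop maps
\begin{equation}\label{eq:phi}
\phi_T:\Map(BT,\K)\to\GL_1(\TMF^T),
\end{equation}
natural in $\BB T$. For the trivial group this is a map $\sigma':\K\to\GL_1\TMF$.

The space $\Map_*(BT,\K)$ of pointed maps is a $K(\Lambda^*,1)$. We identify it $\Gamma$-equivariantly with $\hat T$, as an infinite loop space. Under $T\simeq\Omega BT$, the evaluation map
\begin{equation}\label{eq:eval}
T\wedge\hat T\to\Omega\K,\qquad (e,f)\mapsto f\circ e,
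\end{equation}
induces the duality pairing of $\Lambda$ and $\Lambda^*$, up to sign. We choose the sign of the identification so that \eqref{eq:eval} is adjoint to the Poincar\'e class.

\begin{proposition}\label{prop:fourier}
The restriction of $\phi_T$ to $\hat T$ induces a $\Gamma$-equivariant equivalence of $E_\infty$-rings
\[
\TMF[\hat T]\to\TMF^T.
\]
For $n=1$ it sends the fundamental class of $\hat T$ to plus or minus the transfer, modulo a multiple of the unit.
\end{proposition}

\begin{proof}
Equivariance follows from naturality. By (E3), it remains to prove the statement for $n=1$. Let $\ell$ be the standard character. A generator of $\pi_1\hat T$ maps to $j(\ell)-j(\C)$ in $\pi_1\TMF^{\T}$. The second term is a multiple of the unit, as is the difference between this generator and the fundamental class. So it suffices to show that $j(\ell)$ is plus or minus the transfer. We do this in the equivariant sphere spectrum.

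A $\T$-map $S^\ell\to S^\ell$ that fixes $0$ and $\infty$ is determined by its restriction to the positive real ray. This restriction is an arbitrary path from $0$ to $\infty$ in $S^2$. The cofibre sequence $S^0\to S^\ell\to\Sigma\T_+$ makes the space of these maps a torsor over $\Map_*^{\T}(\Sigma\T_+,S^\ell)=\Omega S^2$. The loop of scalar multiplications sweeps out $S^2$ once, so it corresponds to a generator of $\pi_1\Omega S^2$. Stably it is therefore, up to sign, the composite
\[
\Sigma S^\ell\to\Sigma^2\T_+\cong\T_+\wedge S^\ell\to S^\ell .
\]
The first map is the suspended Pontryagin--Thom collapse for $\T\subset\ell$, and the last is the projection. This composite is the transfer.
\end{proof}

\subsection{Relation to the string orientation}

\begin{proposition}\label{prop:compare}
After possibly replacing all $\phi_T$ by their inverses, we have $\sigma'(H)=\sigma(H)$ in $\TMF^0(Z)$ for every finite complex $Z$ and every $H:Z\to\K$.
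\end{proposition}

\begin{proof}
For the trivial group, the graded determinant is the truncation $ku\to\tau_{\leq2}ku$. So Lemma \ref{lem:det} provides a null-homotopy of $J$ on $\Sigma^2\tau_{\geq4}ku=bu\langle6\rangle$. The string orientation provides a second one. Each makes $J|_{bu\langle4\rangle}$ factor through
\[
bu\langle4\rangle/bu\langle6\rangle\simeq bspin/bstring\simeq\Sigma^4H\Z.
\]
With a common choice of generator, the two factorizations deloop $\sigma'$ and $\sigma$. This choice is the inversion allowed in the statement. The difference of the null-homotopies is a map $w:bu\langle6\rangle\to\gl_1\TMF$. Its restriction along $\K\to BU\langle6\rangle$ is $(\sigma'/\sigma)^{\pm1}$.

\emph{Step 1: $w$ is rationally trivial.} We work over a small chart $R$. Let $T=\T^2$, with standard characters $\ell_1,\ell_2$, and let $\ell_0$ be the Hopf bundle over $S^2$. Consider
\[
x=(\ell_0-1)(\ell_1-1)(\ell_2-1):S^2\times BT\to BU\langle6\rangle.
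\]
The same expression defines a virtual representation of $\T^3$. By (E2), the sheaf $\pi_0\LL(S^x)$ on $\bar C^3$ is the line bundle $\Theta$ of the theorem of the cube, that is, the alternating product of the pullbacks of $\OO([0])$ along the partial sum maps. The string orientation refines the orientation of Ando--Hopkins--Strickland. By the construction in \cite{AHS}, its Thom class for $x$ is the formal expansion at the origin of a global trivialization of $\Theta$.

On the other hand, $(\ell_1-1)(\ell_2-1)\in\pi_0ku_T$ has trivial graded determinant. Lemma \ref{lem:det} thus trivializes the associated $S^2$-family of invertible sheaves on $C_T$. On $\pi_0$, this is a trivialization of the pullback of $\Theta$ to $\mathrm{Spec}\,R^0(S^2)\times\bar C^2$. By naturality, its formal expansion is the Thom class of $x$ given by our first null-homotopy.

The ratio of the two trivializations is a function on $\mathrm{Spec}\,R^0(S^2)\times\bar C^2$. Since $\bar C^2$ is an abelian scheme, this function lies in $R^0(S^2)$. Hence $w(x)$ is pulled back from $S^2$. As $x$ vanishes on $S^2\times\mathrm{pt}$, we get $w(x)=1$.

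Rationally, $\log w=\sum_{k\geq3}w_k\,\mathrm{ch}_k$ with $w_k\in\pi_{2k}\TMF\otimes\Q$. In terms of $x_i=c_1(\ell_i)$,
\[
\mathrm{ch}_k(x)=x_0\,\frac{(x_1+x_2)^{k-1}-x_1^{k-1}-x_2^{k-1}}{(k-1)!},
\]
which is non-zero for $k\geq3$. So each $w_k$ vanishes on a cover by charts, and is zero.

\emph{Step 2: $\sigma'=\sigma$ after $K(2)$-localization.} Fix a prime $p$. The ring $L_{K(2)}\TMF$ is the homotopy fixed point spectrum of a finite group acting on a finite product of Morava E-theories $\LT$ of height two \cite{Beh}. The integral homology of $BU\langle6\rangle$ is free and concentrated in even degrees \cite{AHS}. So Step 1 shows that $w=1$ in $\LT^0(BU\langle6\rangle)$. Hence $\sigma'=\sigma$ in $\LT^0(\K)$.

Infinite loop maps $\K\to\GL_1\LT$ are the same as maps of $E_\infty$-$\LT$-algebras $L_{K(2)}\LT[\K]\to\LT$. The source is the $K(2)$-local colimit of the algebras $L_{K(2)}\LT[K(\Z/p^k,2)]$, and these are finite \'etale over $\LT$ \cite{RW,HL}. Therefore the space of such maps is discrete, and its points are determined by their effect on $\pi_0$. The homotopy fixed points of a discrete space form a subset of it. It follows that $\sigma'$ and $\sigma$ agree as maps to $\GL_1L_{K(2)}\TMF$.

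\emph{Step 3: finite complexes.} By chromatic fracture, the fibre of $\TMF^\wedge_p\to L_{K(2)}\TMF$ is $K(1)$-local. The space $\K$ is $K(1)$-acyclic \cite{RW}. Thus $\sigma'=\sigma$ in $(\TMF^\wedge_p)^0(\K)$ for every $p$. The fibre of $\TMF\to\prod_p\TMF^\wedge_p$ is rational, so $\sigma'(H)-\sigma(H)$ lies in a divisible subgroup of $\TMF^0(Z)$.

Such a subgroup is zero. For a sphere this holds because $\pi_k\TMF$ has bounded torsion, and embeds modulo torsion into $\Z(\!(q)\!)$. In general, choose a stable map from a finite wedge of spheres to $Z_+$ that is a rational equivalence. It induces a map on $\TMF^0$ whose kernel has bounded exponent, which reduces us to the case of spheres.
\end{proof}

\section{T-duality with monodromy}\label{sec:main}

In this section we prove Theorem \ref{th:2}. All constructions are $\Gamma$-equivariant; in other words, they are local systems over $B\Gamma$. We identify $\TMF^T$ with $\TMF[\hat T]$ by Proposition \ref{prop:fourier}.

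\subsection{The transfer}

A point $c\in BT=\Map(\BB1,\BB T)$ determines a $T$-torsor $E_c$, namely the space of paths from the base point $0$ to $c$. It also determines a ring map $\mathrm{res}_c:\TMF^T\to\TMF$. We write $\TMF_c$ for $\TMF$, regarded as a $\TMF^T$-algebra through $\mathrm{res}_c$. Parallel transport along $e\in E_c$ is an equivalence of algebras $\TMF_0\to\TMF_c$.

\begin{lemma}\label{lem:square}
The transfer refines to a $\Gamma$-equivariant map of $\TMF^T$-modules $\tr:\Sigma^V\TMF_0\to\TMF^T$. Over $B(T\rtimes\Gamma)$ it fits into a commutative square of local systems of $\TMF^T$-modules
\begin{equation}\label{eq:square}
\begin{CD}
\Sigma^V\TMF_0 @>{\tr}>> \TMF^T\\
@VVV @VV{\mathrm{res}_c}V\\
\Map(E_c,\Sigma^V\TMF_c) @>{\int}>> \TMF_c
\end{CD}
\end{equation}
whose left map is given by parallel transport.
\end{lemma}

\begin{proof}
For the sphere spectrum, the fibre integral of the universal affine bundle is a $\Gamma$-equivariant map $S^V\otimes DT_+\to S^0$ of spectra with $T$-action. Here $T$ acts trivially on $V$. By the Wirthm\"uller isomorphism, the source is a finite free genuine $T$-spectrum. Maps out of a free spectrum depend only on the underlying spectrum with $T$-action. So the fibre integral lifts uniquely, and $\Gamma$-equivariantly, to genuine $T$-spectra.

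We apply $\LL$ to this lift. Taking global sections gives the top row, since
\[
\LL(DT_+)(C_T)=\TMF(T/\!\!/T)=\TMF_0.
\]
By naturality of $\LL$, restriction along $c$ gives the bottom row. The vertical maps are the restrictions of global sections, and are $\TMF^T$-linear. The component of the left map at $e\in E_c$ is restriction to the point $(c,e)$ of the contractible stack $T/\!\!/T$. This is parallel transport along $e$.
\end{proof}

For a $\hat T$-torsor $\hat E$ and a $\TMF^T$-module $N$, we put
\[
N\langle\hat E\rangle:=N\otimes_{\TMF[\hat T]}\TMF[\hat E].
\]
Clearly $\TMF^T\langle\hat E\rangle=\TMF[\hat E]$. By naturality of \eqref{eq:phi}, the group $\hat T$ acts on $\TMF_c$ through
\begin{equation}\label{eq:action}
\hat T=\Map_*(BT,\K)\xrightarrow{\ev_c}\K\xrightarrow{\sigma'}\GL_1\TMF .
\end{equation}
Since $\ev_0$ is canonically trivial, $\TMF_0\langle\hat E\rangle=\TMF$. Thus the transfer induces a map
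\[
\tr\langle\hat E\rangle:\Sigma^V\TMF\to\TMF[\hat E]
\]
of local systems over $B(\hat T\rtimes\Gamma)$, whose source is pulled back from $B\Gamma$.

\begin{lemma}\label{lem:u}
There is an equivalence $u:\Sigma^V\TMF\to\Sigma^{V^*}\TMF$ over $B\Gamma$ such that $\tr\langle\hat E\rangle=[\hat E]\circ u$. Over a point, $u=\pm1$.
\end{lemma}

\begin{proof}
Let $q:B(\hat T\rtimes\Gamma)\to B\Gamma$ be the projection. The universal affine bundle is equivalent to the standard section $i:B\Gamma\to B(\hat T\rtimes\Gamma)$. By \eqref{eq:atiyah}, $\TMF[\hat E]\simeq i_*\Sigma^{V^*}\TMF$. Therefore
\[
q_*\TMF[\hat E]\simeq\Sigma^{V^*}\TMF,
\]
and the counit $q^*q_*\TMF[\hat E]\to\TMF[\hat E]$ is the fundamental class $[\hat E]$. We define $u$ as the adjoint of $\tr\langle\hat E\rangle$. This gives the formula.

Over a point, choose a basis of $\Lambda$ and take $\hat E=\hat T$. Both the transfer and the fundamental class are then products of their versions for the circle. Consider the tensor product of the $n$ quotient maps $\TMF^{\T}\to\TMF^{\T}/\TMF\simeq\Sigma\TMF$. By (E3) it sends the transfer to $1$. By Proposition \ref{prop:fourier} it sends $[\hat T]$ to $\pm1$. Hence $u=\pm1$ over a point, and so $u$ is an equivalence.
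\end{proof}

\subsection{The fluxes}

Now let $E$ and $\hat E$ be affine torus bundles over $X$ with the same monodromy. Over a point of $X$ we write $E=E_c$, and we form the $\K$-torsor
\[
\tau_c:=\hat E\times_{\hat T}\K
\]
using the homomorphism $\ev_c$. These torsors form a principal $\K$-fibration $\tau\to X$.

There is a map $\hat h:\hat E\to\tau_c$, given by $\hat e\mapsto[\hat e,0]$. The torsor $\tau_0$ has a canonical point, as $\ev_0$ is trivial. Transporting this point along $e\in E_c$ defines a map $h:E_c\to\tau_c$.

\begin{lemma}\label{lem:flux}
A T-duality correspondence $\theta$ determines a trivialization $\tau\simeq X\times\K$ under which $h$ and $\hat h$ become the fluxes $H$ and $\hat H$.
\end{lemma}

\begin{proof}
The map $\hat h:\hat E\to\tau_0$ is canonically homotopic to the constant map at the canonical point. Transporting this homotopy along $e$ gives a path from $h(e)$ to $\hat h(\hat e)$ in $\tau_c$. These paths define a map
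\[
\kappa:E*_X\hat E\to\tau
\]
over $X$, which extends $h$ and $\hat h$.

To compute its class on a fibre, take $c=0$ and $\hat E=\hat T$. Then $h$ and $\hat h$ are constant, and the path attached to $(e,f)$ is the loop $f\circ e$. By \eqref{eq:eval}, $\kappa$ restricts to the Poincar\'e class.

Thus $\kappa-\theta:E*_X\hat E\to\tau$ is null-homotopic on each fibre. As $T*\hat T$ is 2-connected, the space of null-homotopic maps $T*\hat T\to\tau_c$ is equivalent to the space $\tau_c$ of constant maps. So $\kappa-\theta$ is the pullback of a section of $\tau$. In the trivialization given by this section, $\kappa$ becomes $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
We pull the square \eqref{eq:square} back to $X$ and apply $\langle\hat E\rangle$. By \eqref{eq:action}, the lower right corner becomes
\[
M:=\TMF_c\langle\hat E\rangle=\TMF\otimes_{\TMF[\K]}\TMF[\tau_c],
\]
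where $\K$ acts on $\TMF$ through $\sigma'$. Every point of $\tau_c$ determines a generator of $M$. As $E_c$ is a finite complex, the lower left corner becomes $\Map(E_c,\Sigma^VM)$.

The right vertical map sends $\hat e$ to the generator given by $\hat h(\hat e)$. The left vertical map is parallel transport, so its component at $e$ is the generator given by $h(e)$.

The trivialization of Lemma \ref{lem:flux} identifies $M$ with $\TMF$. It identifies these generators with $\sigma'(\hat H(\hat e))$ and $\sigma'(H(e))$. Using Lemma \ref{lem:u} for the top row, we obtain a commutative square of local systems over $X$:
\[
\begin{CD}
\Sigma^V\TMF @>{[\hat E]\circ u}>> \TMF[\hat E]\\
@V{\sigma'(H)}VV @VV{\sigma'(\hat H)}V\\
\Map(E,\Sigma^V\TMF) @>{\int_E}>> \TMF .
\end{CD}
\]
The total spaces $E$ and $\hat E$ are finite complexes, so Proposition \ref{prop:compare} allows us to replace $\sigma'$ by $\sigma$. The two composites are then $t_{\TMF}(E,H)$ and $t_{\TMF}(\hat E,\hat H)\circ u$.
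\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Circle bundles over the 2-sphere}

Give $S^2$ its bounding string structure. The circle bundle of Euler number $a$ with $b$ units of flux is T-dual to the bundle of Euler number $b$ with $a$ units of flux \cite{BEM}. By Theorem \ref{th:1}, these 3-manifolds have the same class in $\pi_3\MS=\Z/24$, up to the sign $\epsilon$.

One unit of flux changes the class of a connected string 3-manifold by a generator. So $S^2\times S^1$ with one unit of flux represents a generator, and hence so does its dual, the Hopf fibration without flux. This is the pair of \cite[\S7.2]{Wal}. In contrast, $S^2\times S^1$ without flux represents zero. The change of topology exactly compensates for the loss of the flux.

\subsection{Dual torus bundles that are not bordant}

Let $p$ be a prime and $\zeta$ a primitive $p$-th root of unity. Put $O=\Z[\zeta]$ and $\mathfrak q=(\zeta-1)$, so that $O/\mathfrak q=\mathbb F_p$. The group $G=\langle\zeta\rangle^3$ acts coordinatewise on the lattice
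\[
\Lambda=\{x\in O^3\mid x_1+x_2+x_3\in\mathfrak q\}.
\]
For $p=2$ this is the face-centred cubic lattice, its dual is the body-centred cubic lattice, and $G$ is generated by the three coordinate reflections.

\begin{lemma}\label{lem:fixed}
The group $G$ has exactly $p$ fixed points on $T$, and exactly $p^2$ fixed points on $\hat T$.
\end{lemma}

\begin{proof}
A point $x\in V$ is fixed modulo $\Lambda$ if and only if $(\zeta-1)x_i\in\mathfrak q$ for $i=1,2,3$. So $T^G=O^3/\Lambda$, which has order $p$.

The group $\hat T^G$ is Pontryagin dual to the coinvariants $\Lambda_G$. Since $\Lambda$ surjects onto each coordinate, the elements $gx-x$ span $\mathfrak qO^3$. So $\Lambda_G=\Lambda/\mathfrak qO^3$, which has order $p^2$.
\end{proof}

Let $X_k=(S^{2k+1})^3/G$. These products of lens spaces exhaust $BG$. Let $E$ and $\hat E$ be the flat bundles over $X_k$ with fibres $T$ and $\hat T$. The map \eqref{eq:eval} is $G$-equivariant, so it defines a T-duality correspondence between them with vanishing fluxes.

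\begin{proof}[Proof of Theorem \ref{th:3}]
We show that this pair has the required properties for large $k$. Identify $V$ with $V^*$ by a $G$-invariant metric. Let $\LT$ be Morava E-theory of height $h\geq3$ over $\mathbb F_{p^h}$.

The composite of $t_{\LT}(E,0)$ with the zero section $S^0\to S^V$ is the Becker--Gottlieb transfer of $1$. This is the image in $\LT^0(X_k)$ of the equivariant Euler characteristic $\chi(T)$, an element of the Burnside ring of $G$. The same holds for $\hat T$.

Suppose that $t_{\LT}(E,0)$ is a multiple of $t_{\LT}(\hat E,0)$ for arbitrarily large $k$. Then the sets
\[
\{a\in\LT^0(X_k)\mid\chi(T)=a\,\chi(\hat T)\}
\]
are all non-empty. They are closed subsets of profinite rings, so their inverse limit is non-empty. Hence $\chi(T)=a\,\chi(\hat T)$ for some $a\in\LT^0(BG)=\lim_k\LT^0(X_k)$.

Since $h\geq3$, there is a surjection $\Z_p^h\to G$. The associated character of Hopkins--Kuhn--Ravenel is an $\LT^0$-algebra map $\psi$ from $\LT^0(BG)$ to a non-zero rational algebra. It sends the class of a finite $G$-set to its number of $G$-fixed points \cite[Theorems C and D]{HKR}. By Lemma \ref{lem:fixed}, we obtain $p=\psi(a)\,p^2$, and therefore $p\,\psi(a)=1$. But the image of $\psi$ is a non-zero finite $\LT^0$-algebra, and $p$ lies in the maximal ideal of $\LT^0$. This contradicts Nakayama's lemma.

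For $R=\MS$ take $p=3$ and $h=3$. As $\LT$ is complex oriented and $2$ is invertible, there is a ring map $\MS\to\mathrm{MSO}\to\LT$. So the claim follows from the one for $\LT$.

Finally, $g=(\zeta,\zeta,\zeta)$ has $\det(1-g)=p^3$ fixed points on both tori. Map $\TMF$ to a Morava E-theory of height two, and use the character of a surjection $\Z_p^2\to\langle g\rangle$. It sends $\chi(T)$ and $\chi(\hat T)$ to $p^3\neq0$. Hence both classes in $\TMF$ are non-zero for large $k$.
\end{proof}

\begin{remark}
The proof shows where the dimension of the worldsheet enters. Characters of height $h$ test a torus bundle against $h$ commuting monodromies, that is, against maps from an $h$-dimensional torus to the base. Three commuting monodromies can distinguish a torus from its dual. By Theorem \ref{th:2}, elliptic cohomology cannot, even in the presence of torsion and H-flux.
\end{remark}

\end{document}
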